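# The Price of Strategyproofness Vanishes in Large Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strategy-proof allocation of divisible resources among agents who are each entitled to a share of the supply. With Leontief utilities, Dominant Resource Fairness satisfies sharing incentive (SI), envy-freeness (EF), strategy-proofness (SP), and Pareto optimality (PO). With general preferences, SI, SP, and PO are incompatible, and the strategy-proof exchange rules characterized by Barberà and Jackson stay inefficient however large the economy becomes.

We show that this loss is avoidable. For any number of resources, any $\varepsilon>0$, and every sufficiently large population, there is a deterministic mechanism that satisfies SI and SP exactly, allocates exactly the supply, and returns an $\varepsilon$-Walrasian allocation at **every** profile of monotone preferences. It needs no prior, subsidy, convexity, or continuity. For homogeneous utilities and equal shares, it obtains a $1-o(1)$ fraction of the optimal Nash welfare. For Leontief demands bounded away from zero, the same method gives fair-ratio $1+o(1)$ with any number of resources.

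The result is sharp in the properties it relaxes. PO is known not to be attainable exactly. We prove that EF is not either: already with two resources, SI, EF, and SP together force an efficiency loss that does not vanish.

## 1 Introduction

A rule for sharing a pool of resources should respect each participant's share, make truthful reporting optimal, and waste little. In a computing cluster, the participants are users and the resources are processors, memory, and bandwidth. In economic theory, the same problem is that of organizing trade in an exchange economy.

When agents need resources in fixed proportions, the Dominant Resource Fairness (DRF) mechanism of Ghodsi et al. [12] has four properties: (1) sharing incentive (SI), (2) envy-freeness (EF), (3) strategy-proofness (SP), and (4) Pareto optimality (PO). Its social welfare can nevertheless be poor. Bei, Li, and Luo [7] proposed the *fair-ratio*, which compares a mechanism with the best allocation satisfying SI and EF. Lou and Luo [18] proved that the optimal fair-ratio is $1+\Theta(1/n)$ for $n$ agents and two resources. For $m\ge3$ resources, they showed that SI and SP force fair-ratio $m$.

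The positive results depend on fixed proportions. Once agents can substitute one resource for another, no mechanism satisfies SI, SP, and PO. Hurwicz [16] proved this for two agents, and Serizawa [22] for any number. One might expect the conflict to fade in a large population, where an agent typically gains little by manipulating market prices [20]. However, Barberà and Jackson [6] showed that, under side conditions that include anonymity and non-bossiness, SI and SP permit trade only in prespecified proportions. Such rules are inefficient even in the limit. Later mechanisms approach Walrasian outcomes, but only for generic or random economies, and in some cases without exact SP [10, 17].

Two questions remain. Can a mechanism that is exactly SP, exactly SI, and exactly feasible be nearly efficient in every large economy? If so, how much of EF can it keep?

### 1.1 Our Contributions

We answer the first question positively for all monotone preferences, and show that EF can be kept approximately but not exactly.

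*A transfer theorem.* We first consider an arbitrary rule that selects menus of trades from the distribution of preferences and leaves a small surplus of each resource. The rule may be discontinuous, as selections of market equilibria often must be. Our Reserve-Backed Consensus (RBC) construction turns it into a deterministic mechanism that is exactly SP, SI, and feasible (Theorem 1). There are two new ingredients. One lets all but $o(n)$ agents agree on the same estimate of the distribution, at every profile, although no agent's estimate uses her own report. The other collects a surplus linear in $n$ whenever gains from trade are substantial. This surplus covers the agents who disagree.

*Approximately Walrasian allocation at every profile.* Our main result is a deterministic mechanism that satisfies SI and SP, allocates exactly the supply, and is $\varepsilon$-Walrasian at every profile once $n$ is large (Theorem 2). To our knowledge, no earlier mechanism for general exchange economies has these properties. Preferences may be nonconvex or discontinuous, so utilities for indivisible tasks are covered. The outcome is approximately efficient. Under equal division, it is also approximately envy-free among almost all agents, and it nearly maximizes Nash welfare for homogeneous utilities. In the model of [18], we obtain fair-ratio $1+o(1)$ for every $m$ when demands are bounded away from zero (Theorem 3).

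*A sharp boundary at envy-freeness.* Finally, with two resources and convex preferences, every deterministic mechanism satisfying SI, EF, and SP wastes a constant fraction of the resources at some profile (Theorem 4). Thus, if SI and SP are kept exactly, both of the other DRF properties must be relaxed. We also show that the mechanism of Theorem 2 cannot be anonymous.

Our positive results are existence theorems. The required populations are enormous, and we make no claim of efficient computation.

**Organization.** Section 2 gives the model. Section 3 develops RBC. Section 4 proves the main theorem and its consequences. Section 5 treats exact envy-freeness, and Section 6 concludes.

### 1.2 Further Related Work

The closest works are those of Córdoba and Hammond [10] and Kovalenkov [17]. For smooth random economies, Córdoba and Hammond give mechanisms that are asymptotically Walrasian for all but one balancing agent and are manipulable with generically vanishing probability. We borrow their balancing agent. Kovalenkov gives strategy-proof mechanisms whose outcomes generically approximate Walrasian ones. Hashimoto [14] approximates mechanisms for continuum economies by feasible, incentive compatible random priority mechanisms. His setting is the assignment of goods held by the designer. Azevedo and Budish [5] study approximate incentives in large markets.

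With quasilinear utilities, asymptotically efficient truthful exchange is known for one good and money [19, 4]. A randomized mechanism handles several goods under gross substitutes when each seller sells one kind [21]. Without money, the Partial Allocation mechanism of Cole, Gkatzelis, and Goel [9] gives each agent with a homogeneous utility a $1/e$ fraction of her Nash-optimal utility, but it violates SI.

Computing an agent's offer from the other reports is standard. Goldberg and Hartline [13] introduced randomized rounding that makes such computations agree. Our Lemma 2 is a deterministic counterpart with few exceptions. Aggarwal et al. [1] connected the derandomization of auctions with hat guessing. Our Lemma 4 follows the derandomization of Ben-Zwi, Newman, and Wolfovitz [8]. Our lower bound uses the idea, going back to Varian [23], that envy-free efficient allocations are Walrasian when preferences are diverse.

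## 2 Preliminaries

**Multi-resource allocation.** There are $n$ agents and $m\ge2$ divisible resources. Agent $i$ has a publicly known share $\omega_i\in[0,H]^m$, where $H\ge1$ is a constant. We choose units so that $\sum_i\omega_i=n\mathbf 1$, where $\mathbf 1$ is the all-ones vector. *Equal division* is the case $\omega_i=\mathbf 1$ for all $i$.

Agent $i$ has a complete and transitive preference $\succeq_i$ on $\mathbb R^m_+$. We assume only that it is *monotone*: $x\ge y$ implies $x\succeq_i y$. An allocation $x=(x_1,\dots,x_n)$ is *feasible* if $\sum_i x_i\le\sum_i\omega_i$, and *balanced* if equality holds.

**Mechanisms and properties.** A mechanism maps each preference profile to a feasible allocation. All mechanisms in this paper are deterministic.

- An allocation satisfies **SI** if $x_i\succeq_i\omega_i$ for all $i$. This is also called individual rationality.
- Under equal division, it satisfies **EF** if $x_i\succeq_i x_j$ for all $i,j$.
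- It satisfies **PO** if no feasible allocation is weakly preferred by all agents and strictly preferred by one.
- A mechanism satisfies **SP** if no agent can ever obtain a strictly preferred bundle by changing her own report.

A mechanism has a property of allocations if all its outputs do.

**Approximate efficiency.** The next two definitions follow Debreu's coefficient of resource utilization [11] and the approximate equilibria used in core convergence [3]. A *price* is a vector $p\ge0$ with $p\cdot\mathbf 1=1$.

**Definition 1.** A feasible allocation $x$ is *$\varepsilon$-efficient* if there is no allocation $y$ with $\sum_i y_i\le(1-\varepsilon)n\mathbf 1$ and $y_i\succ_i x_i$ for all $i$.

**Definition 2.** Agent $i$ is *$\varepsilon$-competitive* at price $p$ if $p\cdot x_i\le p\cdot\omega_i+\varepsilon$, and $x_i\succeq_i y$ for every bundle $y$ with $p\cdot y\le p\cdot\omega_i-\varepsilon$. A feasible allocation is *$\varepsilon$-Walrasian* if at least $(1-\varepsilon)n$ agents are $\varepsilon$-competitive at one common price.

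**Tools.** Besides Hoeffding's inequality and Kakutani's fixed-point theorem, we use two known results.

- *Haxell's theorem* [15]. Suppose the vertices of a finite graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into blocks of size at least $2\Delta$. Then some independent set contains a vertex from every block.
- *The Lovász Local Lemma* [2]. Suppose each of finitely many events has probability at most $\pi$ and is mutually independent of all but at most $d$ of the others. If $e\pi(d+1)\le1$, then with positive probability none occurs.

## 3 Reserve-Backed Consensus

We first work with finitely many trades and types. After introducing menu rules, we develop the consensus estimate and the reserve, and then combine them.

### 3.1 Menu rules

Fix a finite set $Z\subset\mathbb R^m$ of *trades* with $0\in Z$, and a number $M\ge1$ with $\|z\|_\infty\le M$ for all $z\in Z$. Fix a set $T$ of $K$ *types*, each with a strict ranking of $Z$. A type *accepts* $z$ if $z=0$ or it ranks $z$ above $0$.

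A *menu* is a subset of $Z$ containing $0$. Write $c(\tau,B)$ for the trade in menu $B$ that type $\tau$ ranks highest. For a profile $t\in T^n$, let $\mu_t$ be the empirical distribution of types.

**Definition 3.** A *menu rule* offers each agent $i$ a menu $B_i(t_{-i})$ that depends only on the other agents' types. It is *feasible* if $\sum_i c(t_i,B_i(t_{-i}))\le0$ for every $t\in T^n$.

Call $z$ *admissible* for agent $i$ if $\omega_i+z\ge0$. A type is *consistent* with her preference if it ranks admissible trades above inadmissible ones, and ranks $z$ above $z'$ whenever both are admissible and $\omega_i+z\succ_i\omega_i+z'$.

**Lemma 1.** Map each report to a consistent type and apply a feasible menu rule. The mechanism $x_i=\omega_i+c(t_i,B_i(t_{-i}))$ is feasible and satisfies SI and SP.

*Proof.* The menu contains the admissible trade $0$, so the chosen trade is admissible and at least as good as $0$. A misreport yields an admissible trade from the same menu, and the truthful report yields a best such trade. ∎

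A *plan* $\lambda$ is a probability distribution over menus. Its average trade under a type distribution $\mu$ is
$$D(\mu,\lambda)=\sum_{\tau,B}\mu(\tau)\lambda(B)\,c(\tau,B).$$
Call $\mu$ *$\eta$-solvent* if some plan satisfies $D(\mu,\lambda)\le-\eta\mathbf 1$. We will repeatedly use
$$\|D(\mu,\lambda)-D(\mu',\lambda)\|_\infty\le M\|\mu-\mu'\|_1. \tag{1}$$

### 3.2 Deterministic consensus

Nearby distributions may call for very different plans. We therefore need most agents to use exactly the same estimate of $\mu_t$. Ordinary rounding fails.

**Example 1.** Each agent holds a bit and tests whether at least $n/2$ of the other bits are ones. If exactly $n/2$ bits are ones, half of the agents answer yes and half answer no. Moving the threshold only moves the bad profile.

We add parity terms to the count, so that different groups of agents move it by amounts of different orders of magnitude. At each profile, only one of these scales can cause disagreement. Write $|b|$ for the number of ones in $b$.

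**Lemma 2 (Consensus).** Let $L\ge1$ be an integer and let $Q=4^{L+1}$. There are integer-valued functions $R$ on $\{0,1\}^n$ and $R_1,\dots,R_n$ on $\{0,1\}^{n-1}$ such that, for every $b\in\{0,1\}^n$:

1. $R(b)$ and all $R_i(b_{-i})$ are within $Q+1$ of $|b|$;
2. $R_i(b_{-i})=R(b)$ for all but at most $\lceil n/L\rceil$ agents.

*Proof.* Partition the agents into groups $1,\dots,L$ of size at most $\lceil n/L\rceil$. Let $\pi_\ell(b)\in\{0,1\}$ be the parity of the bits in group $\ell$. Put
$$\Phi(b)=|b|+\frac12+\sum_{\ell=1}^L4^\ell\pi_\ell(b),\qquad R(b)=Q\lfloor\Phi(b)/Q\rfloor .$$
Let the *margin* $\rho(b)$ be the distance from $\Phi(b)$ to the nearest multiple of $Q$. Agent $i$ considers the two completions of $b_{-i}$ and selects the one with the smaller margin, breaking ties toward $b_i=0$. Define $R_i(b_{-i})$ as the value of $R$ at that completion.

Since $0<\Phi(b)-|b|<Q$, the value $R(b)$ is within $Q$ of $|b|$. Changing one bit changes $|b|$ by one, so the first claim follows.

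For the second claim, suppose agent $i$ in group $\ell$ has $R_i(b_{-i})\ne R(b)$. Let $b'$ be $b$ with bit $i$ flipped. She must have selected $b'$, so $\rho(b')\le\rho(b)$ and $R(b')\ne R(b)$.

The gap $g=|\Phi(b)-\Phi(b')|$ equals $4^\ell-1$ or $4^\ell+1$, and is less than $Q/2$. A multiple of $Q$ lies between $\Phi(b)$ and $\Phi(b')$, and it is the nearest multiple to both. Hence $\rho(b)+\rho(b')=g$, which gives
$$\frac{4^\ell-1}{2}\le\rho(b)\le4^\ell+1 .$$
These intervals are disjoint for different $\ell$. Thus all agents who disagree at $b$ belong to one group. ∎

**Corollary 1.** For every $\xi>0$ and all large $n$, there are type distributions $\hat\mu(t)$ and $\hat\mu_i(t_{-i})$ with the following properties at every profile $t$. All of them are within $\xi$ of $\mu_t$ in $\ell_1$ distance, and $\hat\mu_i(t_{-i})=\hat\mu(t)$ for all but at most $\xi n$ agents.

*Proof.* Take $L=\lceil2K/\xi\rceil$. For each type $\tau$, apply Lemma 2 to the bits indicating whether $t_i=\tau$. Divide each resulting vector of $K$ estimates by $n$, and replace it by an $\ell_1$-nearest distribution according to a fixed selection. The distance from $\mu_t$ is at most $2K(Q+1)/n$. At most $K\lceil n/L\rceil\le\xi n/2+K$ agents disagree. Both bounds suffice for large $n$. ∎

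### 3.3 A self-financing reserve

Even one disagreeing agent can destroy feasibility. If the common estimate prescribes no trade while hers prescribes a purchase, nobody supplies what she buys. We cannot hold back part of the supply for this event, because that would violate SI. The reserve must come from voluntary trade.

Offering fixed trades to fixed groups is strategy-proof, but at some profiles every offer reaches the wrong agents. We instead let the reports *outside* a group determine whether the group receives an offer.

**Lemma 3 (Reserve).** For every $\sigma>0$ there is $\kappa>0$ such that, for all large $n$, some feasible menu rule $S$ satisfies
$$\sum_i c(t_i,S_i(t_{-i}))\le-\kappa n\mathbf 1\qquad\text{whenever $\mu_t$ is $\sigma$-solvent.}$$

*Proof.* Put $h=\lceil(|Z|M+1)/\sigma\rceil$. A *contract* consists of:

- a set $I$ of $h$ agents, called its members;
- trades $z_i\in Z$ for $i\in I$, with $\sum_{i\in I}z_i\le-\mathbf 1$;
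- a specified type for each agent outside $I$.

The contract is *open* at $t$ if every nonmember has the specified type. It is therefore open at exactly $K^h$ profiles. It is *accepted* at $t$ if it is open and every member accepts her trade. Two contracts, possibly equal, *conflict* if they share a member and are both open at some profile.

*Many contracts are accepted.* Suppose $D(\mu_t,\lambda)\le-\sigma\mathbf 1$. Let $\nu$ be the distribution of $c(\tau,B)$ when $\tau$ and $B$ are drawn independently from $\mu_t$ and $\lambda$. At least $\nu(z)n$ agents accept $z$.

List $\lfloor h\nu(z)\rfloor$ copies of each $z\in Z$, and pad the list with zeros to length $h$. Its sum is at most $(-h\sigma+|Z|M)\mathbf 1\le-\mathbf 1$. Each entry is accepted by at least $n/h$ agents. For $n\ge2h^2$, there are at least $(n/(2h))^h$ ways to assign the entries to distinct agents who accept them. Each contract arises at most $h!$ times. Hence at least $(n/(2h))^h/h!$ contracts are accepted at $t$.

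*Selecting contracts without conflicts.* Form a graph whose vertices are the pairs $(t,C)$ such that $\mu_t$ is $\sigma$-solvent and $C$ is accepted at $t$. Join two distinct vertices if their contracts conflict.

A contract has $h$ members and is open at $K^h$ profiles. For a given agent and profile, at most $n^{h-1}|Z|^h$ open contracts contain that agent. Each contract occurs in at most $K^h$ vertices. The maximum degree is therefore at most
$$\Delta=hK^{2h}|Z|^hn^{h-1}.$$
Define $\kappa=\bigl(4h\cdot h!\,(2h)^hK^{2h}|Z|^h\bigr)^{-1}$. For large $n$, the vertices belonging to each $\sigma$-solvent profile contain at least
$$\left\lfloor\frac{(n/(2h))^h}{2\Delta\,h!}\right\rfloor=\lfloor2\kappa n\rfloor\ge\kappa n$$
disjoint blocks of size $2\Delta$. Form these blocks for every such profile, delete all other vertices, and apply Haxell's theorem.

The selected vertices have distinct contracts, because a contract conflicts with itself. They give a family $\mathcal F$ in which no two distinct contracts conflict. At every $\sigma$-solvent profile, at least $\kappa n$ contracts of $\mathcal F$ are accepted.

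*The menu rule.* At any profile, at most one open contract of $\mathcal F$ contains agent $i$. Which contract this is, if any, does not depend on $t_i$. If it exists and all its other members accept their trades, offer her $\{0,z_i\}$. Otherwise offer her $\{0\}$.

This is a menu rule, and it executes exactly the accepted contracts of $\mathcal F$. They have disjoint member sets, and each has total trade at most $-\mathbf 1$. Both feasibility and the surplus bound follow. ∎

### 3.4 The RBC rule and its analysis

A plan may randomize over menus. The next lemma removes this randomness at all profiles simultaneously.

**Lemma 4.** For all large $n$, given any plans $\lambda_i(t_{-i})$, there are menus $X_i(t_{-i})$ such that, for every profile $t$, type $\tau$, and menu $B$,
$$\Bigl|\,\#\{i:t_i=\tau,\ X_i(t_{-i})=B\}-\sum_{i:\,t_i=\tau}\lambda_i(t_{-i})(B)\Bigr|\le n^{2/3}.$$

*Proof.* Draw $X_i(t_{-i})$ from $\lambda_i(t_{-i})$, independently for all pairs $(i,t_{-i})$. By Hoeffding's inequality, the probability that some bound fails at a given $t$ is at most $2K2^{|Z|}e^{-2n^{1/3}}$. This event shares variables only with the events of the $n(K-1)$ profiles that differ from $t$ in one coordinate. The Local Lemma applies for large $n$. ∎

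Fix $\eta>0$. A *target rule* $\Lambda$ assigns to each $\eta$-solvent $\mu$ a plan with $D(\mu,\Lambda(\mu))\le-\eta\mathbf 1$. It assigns the menu $\{0\}$ to every other $\mu$. No continuity is required.

**Definition 4 (Reserve-Backed Consensus).** Given $\Lambda$ and an accuracy $\zeta>0$, take $S$ and $\kappa$ from Lemma 3 with $\sigma=\eta/2$. Take the estimates of Corollary 1 with
$$\xi=\frac{\min\{\zeta,\eta,\kappa\}}{6M}.$$
Take the menus $X_i$ from Lemma 4 with $\lambda_i(t_{-i})=\Lambda(\hat\mu_i(t_{-i}))$. RBC offers
$$B_i(t_{-i})=\begin{cases}X_i(t_{-i})&\text{if $\hat\mu_i(t_{-i})$ is $\eta$-solvent},\\ S_i(t_{-i})&\text{otherwise.}\end{cases}$$

Let $J_t$ denote the empirical distribution of the pairs $(t_i,B_i(t_{-i}))$.

**Theorem 1 (Transfer theorem).** For all large $n$, RBC is a feasible menu rule. If $\mu_t$ is $2\eta$-solvent, then $\hat\mu=\hat\mu(t)$ is $\eta$-solvent and
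$$\|\hat\mu-\mu_t\|_1\le\zeta,\qquad\|J_t-\hat\mu\otimes\Lambda(\hat\mu)\|_1\le\zeta .$$

*Proof.* Fix $t$ and suppress it from the arguments. There are three cases.

*The estimate $\hat\mu$ is $\eta$-solvent.* Consider the following distributions in order:

1. $J_t$;
2. the empirical distribution of the pairs $(t_i,X_i)$;
3. the distribution of $(t_i,B)$ when $i$ is uniform and $B$ is drawn from $\lambda_i$;
4. $\mu_t\otimes\Lambda(\hat\mu)$;
5. $\hat\mu\otimes\Lambda(\hat\mu)$.

All but $\xi n$ agents have $\hat\mu_i=\hat\mu$, and hence $B_i=X_i$ and $\lambda_i=\Lambda(\hat\mu)$. The four consecutive $\ell_1$ distances are therefore at most $2\xi$, $K2^{|Z|}n^{-1/3}$, $2\xi$, and $\xi$. For large $n$ their sum is at most $6\xi\le\zeta$. The average trade is then at most $(-\eta+6M\xi)\mathbf 1\le0$.

*The estimate $\hat\mu$ is not $\eta$-solvent, but $\mu_t$ is $(\eta/2)$-solvent.* All but $\xi n$ agents receive their reserve menus. Each remaining agent changes each coordinate of the total trade by at most $2M$. By Lemma 3, the average trade is at most $(-\kappa+2M\xi)\mathbf 1\le0$.

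*The distribution $\mu_t$ is not $(\eta/2)$-solvent.* Since $M\xi\le\eta/2$, inequality (1) shows that no $\hat\mu_i$ is $\eta$-solvent. Every agent receives her reserve menu, and the reserve rule is feasible.

Finally, if $\mu_t$ is $2\eta$-solvent, (1) places us in the first case. ∎

## 4 Approximately Walrasian Allocation

We now return to arbitrary monotone preferences. Our target rule posts a price and charges a small fee to agents who choose to trade. The fee creates the surplus that RBC requires, and the option of not trading preserves SI.

### 4.1 The main theorem

**Theorem 2.** For every $m$, $H$, and $\varepsilon\in(0,1)$, there is $n_0$ such that the following holds for all $n\ge n_0$ and all shares. There is a deterministic balanced mechanism that satisfies SI and SP and returns an $\varepsilon$-Walrasian allocation at every profile of monotone preferences.

*Proof.* We first construct a feasible mechanism in which at most $\varepsilon n/2$ agents fail to be $\varepsilon$-competitive. This construction uses only $\omega_i\in[0,H]^m$, and not the normalization of the total supply.

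*Trades and menus.* Put
$$f=\frac{\varepsilon^2}{16H},\qquad\beta=\frac{f^2}{2mH},\qquad\eta=\frac{f^2}{4},\qquad Z=(f\mathbb Z)^m\cap[-H,\,H/\beta+1]^m .$$
Let $T$ consist of all strict rankings of $Z$, and map each report to a consistent one. Let $\Pi$ be the set of prices whose coordinates are all at least $\beta$. For $p\in\Pi$ and a fee $\phi\in[f,2f]$, define
$$B(p,\phi)=\{0\}\cup\{z\in Z:p\cdot z\le-\phi\}.$$

An agent who chooses from $B(p,\phi)$ is $\varepsilon$-competitive at $p$. Indeed, her trade has nonpositive cost. Now let $y\ge0$ satisfy $p\cdot y\le p\cdot\omega_i-\varepsilon$. Each coordinate of $y$ is at most $H/\beta$. Rounding $y-\omega_i$ up to multiples of $f$ therefore gives an admissible $z\in Z$ with $p\cdot z\le-\varepsilon+f\le-2f$. This trade is in her menu, and $\omega_i+z\ge y$.

*A price that leaves a surplus.* Define the *activity* of a distribution by
$$a(\mu)=\min_{p\in\Pi}\ \mu\{\tau:c(\tau,B(p,2f))\ne0\}.$$
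The minimum exists because there are finitely many menus. Moreover, $|a(\mu)-a(\mu')|\le\|\mu-\mu'\|_1$.

Let $\lambda_p$ be the distribution of $B(p,\phi)$ when $\phi$ is uniform on $[f,2f]$. We claim that
$$a(\mu)\ge f\quad\Longrightarrow\quad D(\mu,\lambda_p)\le-2\eta\mathbf 1\ \text{ for some }p\in\Pi. \tag{2}$$
Write $D(p)=D(\mu,\lambda_p)$. This function is continuous, since $B(p,\phi)$ and $B(p',\phi)$ differ only if $\phi$ lies between $-p\cdot z$ and $-p'\cdot z$ for some $z\in Z$.

A type that trades from $B(p,2f)$ also trades from the larger menu $B(p,\phi)$. Every nonzero trade in that menu costs at most $-f$. Hence $p\cdot D(p)\le-f\,a(\mu)\le-f^2$.

For an arbitrary price $q$, put $p(q)=\beta\mathbf 1+(1-m\beta)q\in\Pi$. Since $D\ge-H\mathbf 1$,
$$(1-m\beta)\,q\cdot D(p(q))\le-f^2+m\beta H=-2\eta ,$$
and so $q\cdot D(p(q))\le-2\eta$. Apply Kakutani's theorem to the correspondence $q\mapsto\arg\max_{q'}q'\cdot D(p(q))$ on the set of prices. At a fixed point, $q\cdot D(p(q))$ is the largest coordinate of $D(p(q))$. This proves (2).

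*The mechanism.* If $a(\mu)\ge f$, let $\Lambda(\mu)=\lambda_p$ for a price given by (2). Complete $\Lambda$ arbitrarily to a target rule, and run RBC with $\zeta=f$. By Theorem 1 and Lemma 1, the mechanism is feasible and satisfies SI and SP. We bound the number of exceptions in two cases.

*High activity: $a(\mu_t)\ge2f$.* By (2), $\mu_t$ is $2\eta$-solvent. Theorem 1 gives $a(\hat\mu)\ge f$, so $\Lambda(\hat\mu)=\lambda_p$ for some $p$. It also shows that all but $fn\le\varepsilon n/2$ agents receive a menu in the support of $\lambda_p$. These agents are $\varepsilon$-competitive at $p$.

*Low activity: $a(\mu_t)<2f$.* Choose $p$ attaining the minimum. Call an agent *idle* if she would choose $0$ from $B(p,2f)$. All but $2fn$ agents are idle. An idle agent weakly prefers $\omega_i$ to every bundle of cost at most $p\cdot\omega_i-\varepsilon$. By SI, the same holds for her actual bundle.

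It remains to bound the costs of the actual trades $z_i$. An idle agent accepts no nonzero trade in $B(p,2f)$, so $p\cdot z_i\ge-2f$. Every other agent has $p\cdot z_i\ge-H$. Feasibility gives $\sum_ip\cdot z_i\le0$, and therefore
$$\sum_i\max\{p\cdot z_i,0\}\le(2f+2fH)n\le\frac{\varepsilon^2n}{4}.$$
At most $\varepsilon n/4$ agents have $p\cdot z_i>\varepsilon$. The total number of exceptions is at most $2fn+\varepsilon n/4\le\varepsilon n/2$.

*Balance.* Run this mechanism on agents $1,\dots,n-1$ with their own shares, and give agent $n$ everything that remains. Her bundle is at least $\omega_n$, and her report is ignored. The resulting mechanism is balanced and satisfies SI and SP. For large $n$, it has at most $\varepsilon n/2+1\le\varepsilon n$ exceptions. ∎

Tracing the constants gives $n_0\le\exp\exp\bigl((mH/\varepsilon)^{O(m)}\bigr)$. In particular, convergence is uniform over preferences.

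### 4.2 Efficiency and fairness

The *Nash welfare* of an allocation is the geometric mean of the agents' utilities.

**Corollary 2.** Let $\varepsilon<1/(H+1)$. Every output $x$ of the mechanism in Theorem 2 has the following properties.

1. It is $(H+1)\varepsilon$-efficient.
2. Under equal division, $x_i\succeq_i(1-2\varepsilon)x_j$ for all $i,j$ in a set of at least $(1-\varepsilon)n$ agents.
3. Under equal division, suppose the utilities are monotone and homogeneous of degree one, with $u_i(\mathbf 1)>0$. Then the Nash welfare of $x$ is at least $(1-\varepsilon)^2(\varepsilon/m)^\varepsilon$ times the optimum. This factor tends to $1$ as $\varepsilon\to0$.

*Proof.* Let $p$ be the common price.

If $y_i\succ_ix_i$ for all $i$, every competitive agent has $p\cdot y_i>p\cdot\omega_i-\varepsilon$. The other agents' shares cost at most $\varepsilon nH$ in total. Thus $p\cdot\sum_iy_i>(1-(H+1)\varepsilon)n$, which proves the first claim.

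The second claim holds for the competitive agents, because $(1-2\varepsilon)(1+\varepsilon)\le1-\varepsilon$.

For the third, normalize $u_i(\mathbf 1)=1$ and put $q=(1-\varepsilon)p+(\varepsilon/m)\mathbf 1$. Let $y$ be feasible, with every $y_i\ne0$. Since $y_i\le(m/\varepsilon)(q\cdot y_i)\mathbf 1$, SI gives
$$u_i(y_i)\le(m/\varepsilon)(q\cdot y_i)\,u_i(x_i)$$
for every agent. The bundle $(1-\varepsilon)^2y_i/(q\cdot y_i)$ costs at most $1-\varepsilon$ at $p$. A competitive agent therefore has
$$u_i(y_i)\le(1-\varepsilon)^{-2}(q\cdot y_i)\,u_i(x_i).$$
Multiply these bounds, using the first only for the at most $\varepsilon n$ other agents. The AM–GM inequality gives $\prod_i(q\cdot y_i)\le1$, and the claim follows. ∎

### 4.3 The fair-ratio beyond two resources

RBC also applies to targets other than markets. In the model of [7, 18], shares are equal and $u_i(x)=\min_r x_r/d_{ir}$, where $d_i\in(0,1]^m$ and $\max_rd_{ir}=1$. Let $\mathrm{SW}$ denote the sum of utilities, and let $\mathrm{OPT}$ be its maximum over feasible allocations satisfying SI and EF.

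Lou and Luo [18] show that, for $m\ge3$, the worst case of $\mathrm{OPT}/\mathrm{SW}$ is $m$ for every mechanism satisfying SI and SP. Their instances use demands that tend to zero as $n$ grows. The next theorem shows that this feature is necessary. Its proof is in Appendix A.

**Theorem 3.** For every $m$, all $\delta,\varepsilon\in(0,1)$, and all large $n$, there is a mechanism for Leontief utilities that satisfies SI, SP, and PO and has $\mathrm{OPT}/\mathrm{SW}\le1+\varepsilon$ on every instance whose demands are all at least $\delta$.

## 5 The Limits of Exact Envy-Freeness

Theorem 2 keeps SI and SP exactly, while PO and EF hold approximately. Exact PO is ruled out by [16, 22]. We show that exact EF is ruled out as well.

A mechanism satisfies *equal treatment* if agents with identical reports are indifferent between their bundles. Under equal division, both anonymity and EF imply this property.

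**Theorem 4.** There is $\varepsilon_0>0$ such that the following holds for two resources, equal division, and all large $n$, even on the domain of continuous, convex, monotone preferences.

1. No mechanism satisfying SI, EF, and SP is $\varepsilon_0$-efficient at every profile.
2. No mechanism satisfying SP and equal treatment is $\varepsilon_0$-Walrasian at every profile.

*Proof sketch.* We increase the demand for one resource slightly, one buyer at a time. Income effects make the interior equilibrium unstable, so an approximate equilibrium price must jump upward at some step. The buyer who causes the jump gains by keeping her old report. For the first part, a small and diverse background population forces every efficient allocation satisfying SI and EF to be nearly competitive. The full proof is in Appendix B. ∎

## 6 Conclusion

For any fixed number of resources, the efficiency cost of exact strategyproofness and sharing incentives vanishes as the population grows. This holds for deterministic balanced mechanisms, uniformly over all monotone preferences. Adding exact envy-freeness makes the cost bounded away from zero.

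Three questions remain open. The first is the optimal rate of convergence, for which our bound is very slow. The second is whether the reserve can be computed in time polynomial in $n$. The third is whether anonymity alone, together with SI and SP, rules out approximate efficiency.

## Appendix A: Proof of Theorem 3

**The mechanism.** Put
$$\theta=\frac{\varepsilon}{12},\qquad\eta=\frac{\theta^2\delta}{4},\qquad\gamma=\frac1{\lceil1/\eta\rceil},\qquad M=\lceil m/\delta\rceil .$$
Let $G=(\gamma\mathbb Z)^m\cap[0,M]^m$ and $Z=G-\mathbf 1$. We identify a trade $z$ with the bundle $\mathbf 1+z$.

An agent's type has two components. The first ranks $G$ by her utility, breaking ties toward smaller coordinate sum and then by a fixed order. The second is the table of her utilities on $G$, rounded down to multiples of $\theta$. These utilities lie in $[0,M]$, so there are finitely many types.

Let $W(\mu,B)$ be the average rounded utility when types drawn from $\mu$ choose from $B$. If some single menu satisfies $D(\mu,B)\le-\eta\mathbf 1$, let $\Lambda(\mu)$ be such a menu that maximizes $W(\mu,B)$. Complete $\Lambda$ arbitrarily to a target rule.

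Run RBC with $\zeta=\eta/M$ on the first $n-1$ agents. Trim each resulting bundle to the largest multiple of the reported demand that it contains. Give agent $n$ the largest multiple of her reported demand that fits in the remainder.

**Properties.** Trimming preserves a truthful agent's utility and cannot increase a misreporting agent's utility. The remainder is at least $\mathbf 1$ and does not depend on agent $n$'s report. Lemma 1 therefore gives SI and SP. Every bundle is proportional to a positive demand vector, and some resource is exhausted. A Pareto improvement would need more of that resource, so PO holds.

**A comparison menu.** Suppose all demands are at least $\delta$. Trimming preserves SI and EF, so some fair optimum has the form $(u_i^*d_i)_i$, with $u_i^*\ge1$. Put $A=\mathrm{OPT}/n$. Each agent consumes $u_i^*$ units of some resource, so $1\le A\le m$. EF gives $u_j^*\ge\delta u_i^*$ for all $i,j$, and hence $u_i^*\le M$.

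If $A\le1+\theta$, SI already proves the welfare bound. Otherwise put $v_i=\theta+(1-\theta)u_i^*\in[1,M]$. Then
$$\sum_iv_id_i=\sum_iu_i^*d_i-\theta\sum_i(u_i^*-1)d_i\le(1-\theta^2\delta)n\mathbf 1=(1-4\eta)n\mathbf 1 .$$
Since $u_i(d_j)\le1$, EF of the optimum also gives $u_i(v_jd_j)\le\theta+(1-\theta)u_i^*=v_i$.

Let $B^*$ consist of the points of $G$ that are at most $\mathbf 1$ or at most some $v_jd_j$. Let $y_i$ be agent $i$'s choice from $B^*$. The preceding inequality gives $u_i(y_i)\le v_i$. Rounding $v_id_i$ down to the grid shows that $u_i(y_i)\ge v_i-\gamma/\delta\ge v_i-\theta$.

Rounding $u_i(y_i)d_i$ up to the grid gives a point of $B^*$ that is at most $y_i$ and has the same utility. By the tie-breaking rule, this point equals $y_i$. Hence $y_i\le v_id_i+\gamma\mathbf 1$.

Let $\mu$ be the type distribution of the first $n-1$ agents. Since $\gamma\le\eta$ and $v_n\le M$, for large $n$ we obtain
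$$D(\mu,B^*)\le-2\eta\mathbf 1,\qquad W(\mu,B^*)\ge(1-\theta)A-3\theta .$$

**Welfare.** Theorem 1 applies, and (1) gives $D(\hat\mu,B^*)\le-\eta\mathbf 1$. Thus $B^*$ is a candidate in the definition of $\Lambda(\hat\mu)$. The average utility of the first $n-1$ agents is at least
$$W(\hat\mu,\Lambda(\hat\mu))-M\zeta\ \ge\ W(\hat\mu,B^*)-\eta\ \ge\ W(\mu,B^*)-2\eta\ \ge\ (1-5\theta)A .$$
For large $n$, this gives $\mathrm{SW}\ge(1-6\theta)An=(1-\varepsilon/2)\,\mathrm{OPT}$. Hence $\mathrm{OPT}/\mathrm{SW}\le1+\varepsilon$. ∎

## Appendix B: Proof of Theorem 4

Put $\theta=10^{-3}$ and $\gamma=10^{-6}$. We write the price $(p,1-p)$ simply as $p\in[0,1]$.

**The main types.** Define three curves by
$$\chi_\pm(p)=\mathbf 1+\Bigl(\frac1{2+p}\pm4\theta\Bigr)(1-p,-p),\qquad
\chi_0(p)=\mathbf 1-\Bigl(\frac1{2+p}+\theta(1-2p)\Bigr)(1-p,-p).$$
Each bundle $\chi(p)$ costs $1$ at price $p$. Without the $\theta$ terms, the curves are $(3,2)/(2+p)$ and $(2,2)-(3,2)/(2+p)$. The $\theta$ terms change each coordinate and its derivative by at most $4\theta$. Hence both coordinates of $\chi_\pm$ decrease in $p$, and both coordinates of $\chi_0$ increase in $p$, at rates in $[1/5,4/5]$. All coordinates lie in $(0.4,1.6)$.

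Join the lower endpoint of each curve to the origin by a segment, and continue from its upper endpoint with slope one. This gives the graph of an increasing function $\varphi$ with $\varphi(0)=0$ and slopes in $[1/4,4]$. The corresponding *main type* has utility $\min\{\varphi(x_1),x_2\}$.

These preferences are continuous, convex, and monotone. We use two facts about them.

- A bundle is at least as good as a point $w$ on the graph exactly when it is at least $w$ coordinatewise.
- Between two points on the graph, the larger coordinate difference is at most four times the smaller.

**The probe types.** For each main curve $\chi$ and each multiple $q\in[0,1]$ of $\gamma$, let $z=\chi(q)-\gamma\mathbf 1$. Suppose $z\not\le\mathbf 1$. Since $z$ costs less than $1$ at price $q$, one coordinate of $z$ is above $1$ and the other is below $1$. If $z_1>1$, define a *probe type* with utility
$$r\min\{x_1,z_1\}+x_2,\qquad r=\frac{1-z_2}{z_1-1}.$$
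If $z_2>1$, exchange the resources. This utility is continuous, concave, and monotone, and it is indifferent between $z$ and $\mathbf 1$. Let $J$ be the number of probes, and put $\varepsilon_0=\gamma^3/(8J)$.

**The profiles.** Let $n'$ be the least multiple of $8$ that is at least $(1-\gamma)n$. For $k=n'/8,\dots,3n'/8$, profile $k$ has $n'/2$ agents of type $0$, $k$ agents of type $+$, and $n'/2-k$ agents of type $-$. Consecutive profiles differ in one agent's type. The other $n-n'$ agents are spread evenly over the probes. For large $n$, each probe has at least $\gamma n/(2J)$ agents.

Suppose a mechanism contradicts either part of the theorem. In both cases it satisfies equal treatment.

**Claim.** At each profile $k$ there is a price $p_k$ such that every main agent weakly prefers her bundle to $\chi(p_k)-3\gamma\mathbf 1$, where $\chi$ is her curve.

*Proof of the claim.* For part 2, take the price from Definition 2. Each main type has at least $n'/8>\varepsilon_0n$ agents, so one of them is $\varepsilon_0$-competitive. The claim holds for her, and equal treatment extends it to her whole type.

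For part 1, let $x$ be the allocation and put $V=\sum_i\{y:y\succeq_ix_i\}$. This set is convex and upward closed. It does not contain $(1-2\varepsilon_0)n\mathbf 1$, since adding $\varepsilon_0\mathbf 1$ to each bundle would then contradict $\varepsilon_0$-efficiency. By separation, there is a price $p$ at which every point of $V$ costs at least $(1-2\varepsilon_0)n$. The allocation $x$ costs at most $n$. Thus replacing bundles by equally good ones saves at most $2\varepsilon_0n$ in total.

Fix a main curve $\chi$. Choose a multiple $q\in[0,1]$ of $\gamma$ with $|p-q|\le\gamma/2$, and let $z=\chi(q)-\gamma\mathbf 1$. Since $|z_1-z_2|\le1$, the bundle $z$ costs at most $1-\gamma/2$ at $p$. Also, $z\ge\chi(p)-2\gamma\mathbf 1$. If $z\le\mathbf 1$, the claim follows from SI.

Otherwise, say $z_1>1$; the other case is symmetric. Consider an agent of the corresponding probe type, with bundle $y$, and put $e=\max\{z_1-y_1,0\}$. SI gives $y_2\ge z_2+re$. If $e>\gamma$, then
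$$y+\frac{e}{z_1-1}(z-\mathbf 1)=(z_1,\,y_2-re)$$
is an equally good nonnegative bundle. Since $z_1-1\le1$, it is cheaper by more than $\gamma^2/2$. If this held for every agent of the probe type, the total saving would exceed $\gamma^3n/(4J)=2\varepsilon_0n$.

Hence some agent holds a bundle $y\ge z-\gamma\mathbf 1\ge\chi(p)-3\gamma\mathbf 1$. EF now proves the claim with $p_k=p$. ∎

**Bounds on the bundles.** By the claim and the two facts about the graph, every main agent's bundle at profile $k$ satisfies
$$x_i\ge\chi(p_k)-12\gamma\mathbf 1. \tag{3}$$
Each such bundle costs at least $1-12\gamma$, and together they cost at most $n\le(1+2\gamma)n'$. Since at least $n'/8$ agents have type $+$, one of them holds a bundle of cost at most $1+100\gamma$.

The point on her graph that is indifferent to this bundle costs no more. It is therefore at most $\chi_+(p_k)+400\gamma\mathbf 1$. By equal treatment,
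$$\chi_+(p_k)+400\gamma\mathbf 1\ \succeq_i\ x_i\qquad\text{for every agent $i$ of type $+$.} \tag{4}$$

**The price must jump.** Put $g_k=16k/n'-5+2p_k$. The average of $\chi(p_k)$ over the main agents is
$$\mathbf 1+\frac\theta2\,g_k\,(1-p_k,-p_k).$$
By (3) and feasibility, this is at most $(1+14\gamma)\mathbf 1$. Since $28\gamma/\theta<1/16$,
$$g_k(1-p_k)<\frac1{16},\qquad-g_kp_k<\frac1{16}.$$
These inequalities have four consequences.

- At $k=n'/8$, we have $g_k\le-1$, so $p_k<1/8$.
- At $k=3n'/8$, we have $g_k\ge1$, so $p_k>7/8$.
- For $k\le n'/4$, the price avoids $[1/8,1/4]$, where $g_k\le-1/2$.
- For $k\ge n'/4$, the price avoids $[3/4,7/8]$, where $g_k\ge1/2$.

If $p_{n'/4}>1/4$, the sequence has jumped over the first interval by then. Otherwise it later jumps over the second. In either case, $p_{k+1}\ge p_k+1/8$ for some $k$.

**A profitable deviation.** Consider the agent whose type changes from $-$ to $+$ between profiles $k$ and $k+1$. At profile $k+1$, she can report type $-$. By (3), she then receives at least
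$$\chi_-(p_k)-12\gamma\mathbf 1\ \ge\ \chi_+(p_k)-(8\theta+12\gamma)\mathbf 1\ \ge\ \chi_+(p_{k+1})+\Bigl(\frac1{40}-8\theta-12\gamma\Bigr)\mathbf 1 .$$
The last coefficient exceeds $400\gamma$. By (4), she strictly prefers this bundle to her truthful one, which contradicts SP. ∎
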